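\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\fl}{\clubsuit}
\newcommand{\kon}{\mathcal{K}_{0}^{n}}
\newcommand{\rec}{\mathcal{R}^{n}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}

\title{Petals and the Convexity of Flowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
E.~Milman, V.~Milman and Rotem proved that the reciprocal bodies are exactly
the convex bodies whose flower is convex. We give a short geometric proof of
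this theorem, valid for all closed convex sets containing the origin.

The reciprocal of $L$ consists of the points $x$ for which the ball with
diameter $[0,x]$ fits inside $L^{\circ}$. To see that the union of these balls
is convex, we average two of them and shrink the average until its boundary
passes through the origin. The spherical inversion, on which the original proof
is built, is not needed, and the difficult implication uses no duality or
separation theorem.
\end{abstract}

\section{Introduction}

This paper is about two constructions which were studied in \cite{MMR}: the
reciprocal $K'$ and the flower $K^{\fl}$ of a convex body $K$. We begin with an
informal account of our aim, and give the definitions afterwards.

Up to a radial closure, the flower of $K$ is a union of ``petals'', one ball
with diameter $[0,x]$ for each $x\in K$. Such a union is usually not convex.
The main theorem of \cite{MMR} says that it is convex precisely when $K$ is the
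reciprocal of some body. Our aim is to show that there is an elementary reason
for this. The petals of a reciprocal body are \emph{all} the petals which fit
inside a certain convex set. An average of two of them is a ball inside the
same set, and a single homothety turns this ball into a petal through any
prescribed point of the ball.

Let us now fix the notation, which is that of \cite{MMR}. We write $\kon$ for
the class of closed convex sets $K\subseteq\RR^{n}$ with $0\in K$, and call
them \emph{convex bodies}. They may be unbounded and may have empty interior.
The \emph{support function} of $K$ is
$h_{K}(\theta)=\sup_{x\in K}\ip{x}{\theta}\in[0,\infty]$, where
$\theta\in S^{n-1}$, and we agree that $1/0=\infty$ and $1/\infty=0$. The
\emph{polar} of a set $A\subseteq\RR^{n}$ is
\[
A^{\circ}=\left\{ y\in\RR^{n}:\ \ip{x}{y}\le1\text{ for all }x\in A\right\}\in\kon .
\]
A \emph{ball} is a closed Euclidean ball $B(c,r)$ with center $c$ and radius
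$r\ge0$.

\begin{defn}
Let $K\in\kon$ and $x\in\RR^{n}$.
\begin{enumerate}
\item The \emph{reciprocal} of $K$ is
\[
K'=\left\{ y\in\RR^{n}:\ \ip{y}{\theta}\le 1/h_{K}(\theta)
\text{ for all }\theta\in S^{n-1}\right\},
\]
and $\rec=\left\{ L':\ L\in\kon\right\}$ is the class of \emph{reciprocal
bodies}.
\item The \emph{flower} of $K$ is the star body with radial function $h_{K}$,
that is
\[
K^{\fl}=\left\{ s\theta:\ \theta\in S^{n-1},\ s\in[0,\infty),\ s\le h_{K}(\theta)\right\}.
\]
\item The \emph{petal} of $x$ is the ball
$B_{x}=B\left(\frac{x}{2},\frac{|x|}{2}\right)$.
\end{enumerate}
\end{defn}

The word ``petal'' comes from \cite{MR}. For the place of reciprocity among
other dualities the reader may see \cite{ASW}. The result we prove is Theorem~9
of \cite{MMR}:

\begin{thm}[E.~Milman, V.~Milman, Rotem]\label{thm:main}
A body $K\in\kon$ belongs to $\rec$ if and only if $K^{\fl}$ is convex.
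\end{thm}

The difficult implication is that reciprocal bodies have convex flowers. The
proof in \cite[Section 3]{MMR} introduces a duality $\Phi$ on star bodies which
comes from the spherical inversion, and develops identities relating $\Phi$,
polarity, reciprocity and the flower map. It then identifies $\Phi\conv\Phi T$
with the union of the petals inside a convex body $T$, shows that this union is
convex, and inserts the result into the equation $K''=K$. Both the
identification and the convexity rely on the fact that the inversion maps
spheres to spheres or hyperplanes. A separate geometric argument is given there
for smooth bodies.

The idea of averaging two petals is taken from that proof. Two observations
replace the rest of it. First, the hypothesis $K=L'$ is already a statement
about the petals inside $L^{\circ}$, so there is no need to compute a second
reciprocal. Second, the fact that a ball containing the origin is a union of
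petals, which is obtained in \cite{MMR} by inversion and duality, follows from
one homothety.

\begin{rem}
Related results appeared earlier in two other fields. In geometric optics, the
boundary of a compact reciprocal body $K$ with $0\in\inte K$ is known as a
convex reflector, and $2\,\partial K^{\fl}$ is its directrix. For these bodies
the difficult implication is therefore contained in Oliker's theorem that the
directrix is convex \cite[Section 4]{Oliker}. His argument uses supporting
paraboloids, the focal function and the law of reflection. In stochastic
geometry, Calka, Demichel and Enriquez \cite[Section 6]{CDE} described the
largest flower inside a planar domain, again by means of the inversion.
\end{rem}

In Section~\ref{sec:petals} we rewrite the definitions of $L'$ and $K^{\fl}$ in
terms of petals. Section~\ref{sec:proof} contains the homothety and the proof
of Theorem~\ref{thm:main}. No result of the papers mentioned above is assumed.
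The final Section~\ref{sec:applications}, which is not needed for the theorem,
reads off from the proof a test for reciprocity involving only the points of
$K$.

\section{Properties of petals}\label{sec:petals}

Expanding $\left|z-\frac{x}{2}\right|^{2}\le\frac{|x|^{2}}{4}$ gives
$B_{x}=\left\{ z:\ |z|^{2}\le\ip{x}{z}\right\}$. Hence for $\theta\in S^{n-1}$
and $s>0$,
\begin{equation}\label{eq:petal}
s\theta\in B_{x}\quad\Longleftrightarrow\quad s\le\ip{x}{\theta},
\end{equation}
and $s\theta\in\inte B_{x}$ when the inequality is strict. This gives the
following two descriptions, which are variants of formulas from \cite{MMR}:

\begin{prop}\label{prop:petals}
Let $K,L\in\kon$ and $x,u\in\RR^{n}$.
\begin{enumerate}
\item\label{it:reciprocal} $x\in L'$ if and only if $B_{x}\subseteq L^{\circ}$.
\item\label{it:flower} $u\in K^{\fl}$ if and only if
$tu\in\bigcup_{a\in K}B_{a}$ for every $0<t<1$.
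\end{enumerate}
\end{prop}

\begin{proof}
For \eqref{it:reciprocal}, note that $0\in L^{\circ}$, and that for $s>0$ we
have $s\theta\in L^{\circ}$ exactly when $s\le1/h_{L}(\theta)$. By
\eqref{eq:petal}, the inclusion $B_{x}\subseteq L^{\circ}$ thus means that
$\ip{x}{\theta}\le1/h_{L}(\theta)$ for all $\theta$.

In \eqref{it:flower} both sides hold for $u=0$. For $u=s\theta$ with $s>0$, the
inequality $s\le\sup_{a\in K}\ip{a}{\theta}$ holds exactly when for every
$0<t<1$ some $a\in K$ satisfies $ts\le\ip{a}{\theta}$. By \eqref{eq:petal} the
last inequality says that $tu\in B_{a}$.
\end{proof}

The factor $t$ is needed only because the supremum may not be attained. For
compact $K$ we simply have $K^{\fl}=\bigcup_{a\in K}B_{a}$.

\section{A homothety and a proof of Theorem \ref{thm:main}}\label{sec:proof}

We will need one fact about balls:

\begin{lem}\label{lem:shrink}
If a ball $D$ contains $0$ and $w$, then $w\in B_{x}\subseteq D$ for some
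$x\in\RR^{n}$.
\end{lem}

\begin{proof}
If $w=0$ take $x=0$. Otherwise let $p\in\partial D$ be the last point of $D$ on
the ray from $w$ through $0$, so that $0=(1-\mu)w+\mu p$ for some $0<\mu\le1$.
The ball $(1-\mu)w+\mu D$ contains $w$, and lies in $D$ because $D$ is convex.
It has $0$ on its boundary, so it is of the form $B(c,|c|)=B_{2c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $K=L'$. Fix $u,v\in K^{\fl}$ and $0\le\lambda\le1$, and put
$w=(1-\lambda)u+\lambda v$. Given $0<t<1$, use
Proposition~\ref{prop:petals}\eqref{it:flower} to choose $a,b\in K$ with
$tu\in B_{a}$ and $tv\in B_{b}$. The Minkowski average
\begin{equation}\label{eq:average}
D=(1-\lambda)B_{a}+\lambda B_{b}
 =B\left(\frac{(1-\lambda)a+\lambda b}{2},\frac{(1-\lambda)|a|+\lambda|b|}{2}\right)
\end{equation}
is a ball containing $0$ and $tw$. By
Proposition~\ref{prop:petals}\eqref{it:reciprocal} both $B_{a}$ and $B_{b}$ lie
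in the convex set $L^{\circ}$, and hence so does $D$. Lemma~\ref{lem:shrink}
now gives a point $x$ with
\[
tw\in B_{x}\subseteq D\subseteq L^{\circ},
\]
and then $x\in L'=K$. Since $t$ was arbitrary, $w\in K^{\fl}$. So $K^{\fl}$ is
convex.

For the converse we use three textbook facts: a convex set $A\ni0$ satisfies
$A^{\circ\circ}=\overline{A}$ and $\inte\overline{A}=\inte A$, and a point $x$
with $\ip{x}{\theta}\le h_{K}(\theta)$ for all $\theta$ belongs to $K$
(see \cite[Theorems 14.5, 6.3 and 13.1]{Rockafellar}).

Assume that $A=K^{\fl}$ is convex and put $L=A^{\circ}\in\kon$. Then
$L^{\circ}=\overline{A}$, so $L'=\left\{ x:\ B_{x}\subseteq\overline{A}\right\}$.
If $x\in K$ then $B_{x}\subseteq A$ by \eqref{eq:petal}, so $x\in L'$. If
$x\in L'$ then $\inte B_{x}\subseteq\inte\overline{A}\subseteq A$. This means
that $s\le h_{K}(\theta)$ whenever $0<s<\ip{x}{\theta}$. Hence
$\ip{x}{\theta}\le h_{K}(\theta)$ for all $\theta$, and $x\in K$. Therefore
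$K=L'\in\rec$.
\end{proof}

\begin{rem}
A point $y$ lies in $\left(K^{\fl}\right)^{\circ}$ exactly when
$s\ip{y}{\theta}\le1$ for all $\theta$ and all finite
$0\le s\le h_{K}(\theta)$, that is, when $y\in K'$. So the body $L$ constructed
in the second half of the proof is $K'$, and the two conditions of
Theorem~\ref{thm:main} are also equivalent to $K''=K$.

The passage through interiors is there because a convex flower need not be
closed. For example, the flower of a ray is an open half-space together with
the origin (see \cite{HM}).
\end{rem}

\section{An application to the class of reciprocal bodies}\label{sec:applications}

Convexity of $K$ asks that $K$ contain the point $(1-\lambda)a+\lambda b$ for
all $a,b\in K$. Our proof shows that reciprocity asks for a whole ellipsoid of
revolution, possibly degenerate, whose foci are this point and the origin:

\begin{prop}
A body $K\in\kon$ belongs to $\rec$ if and only if for all $a,b\in K$ and
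$0\le\lambda\le1$ it contains the set
\[
E=\left\{ x\in\RR^{n}:\ |x|+\left|x-(1-\lambda)a-\lambda b\right|
\le(1-\lambda)|a|+\lambda|b|\right\}.
\]
\end{prop}

\begin{proof}
We have $B(c_{1},r_{1})\subseteq B(c_{2},r_{2})$ exactly when
$r_{1}+|c_{1}-c_{2}|\le r_{2}$. Hence
$E=\left\{ x:\ B_{x}\subseteq D\right\}$, where $D$ is the ball from
\eqref{eq:average}. If $K=L'$ then $D\subseteq L^{\circ}$, so $E\subseteq K$.

Conversely, the first half of the proof of Theorem~\ref{thm:main} used the
hypothesis $K=L'$ only to deduce $x\in K$ from $B_{x}\subseteq D$. So if $K$
contains all the sets $E$ then $K^{\fl}$ is convex, and $K\in\rec$ by the
second half.
\end{proof}

For example, taking $b=-a$ and $\lambda=\frac12$ we see that a centrally
symmetric reciprocal body which contains $a$ also contains $B(0,|a|/2)$. For
compact bodies with the origin in their interior, this recovers the bound $2$
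from \cite[Section 5]{MMR} on the geometric distance to the Euclidean ball.

\end{document}
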